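\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Gaussian density, holonomy and a dimension-free eigenvalue theorem for Ricci shrinkers}
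\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a simply connected gradient shrinking Ricci soliton whose
Gaussian density is at least $v$, for any $v>0$, resembles the Gaussian
soliton in almost all directions. Suppose that its scalar curvature and the
inverse of its injectivity radius are at most $K$. Then, for
$j\ge C(v)\log(nK)$, the drift Laplacian has $n-j$ eigenvalues within
$C(v)/j$ of $1/2$, and the tangent bundle is trivial up to rank $j$. The
constant $C(v)$ is polynomial in $1/v$ and independent of the dimension
$n$, and the order $1/j$ is optimal. We also obtain a converse to the
Lichnerowicz inequality for manifolds of positive Ricci curvature.
\end{abstract}

\section{Introduction}

A \emph{shrinker} is a complete Riemannian manifold $(M^n,g)$ with a smooth
function $f$ such that
\begin{equation}\label{soliton}
\Ric+\Hess f=\tfrac12 g,\qquad R+|\nabla f|^2=f,
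\end{equation}
where $R$ is the scalar curvature. Shrinkers generate the self-similar
ancient solutions that model singularities of the Ricci flow. Their basic
invariant is the \emph{Gaussian density}, or normalized $f$-volume,
\begin{equation}\label{density}
\Theta:=\int_M(4\pi)^{-n/2}\e^{-f}\,d\mu_g .
\end{equation}
This paper asks what a positive lower bound for $\Theta$, however small,
implies when the dimension is large.

Yokota \cite{Y} identified $\Theta$ with the asymptotic limit of Perelman's
reduced volume \cite{P} and drew two conclusions. First, $\Theta\le1$ and
$|\pi_1(M)|\le1/\Theta$. Second, if $\Theta>1-\epsilon_n$, then $M$ is the
Gaussian soliton $\R^n$. This gap theorem extends Anderson's \cite{A} and
answered a conjecture of Carrillo--Ni \cite{CN}. Yokota also asked what
happens as $n\to\infty$, and noted that the densities of the round spheres
increase from $2/\e$ to $\sqrt{2/\e}$ \cite[Remark 6.2]{Y}. Thus flatness
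cannot follow from an arbitrary lower bound on $\Theta$. We show that a
spectral form of flatness does follow.

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the
drift Laplacian $-\Delta+\nabla f\cdot\nabla$. We always have
$\lambda_1\ge1/2$, and the multiplicity of $1/2$ is the dimension of the
Euclidean factor of $M$ \cite{ChZ}. In particular, $\lambda_n=1/2$
characterizes the Gaussian soliton. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let
$(M^n,g,f)$, $n\ge2$, be a simply connected shrinker with bounded
curvature. Let $K\ge2$ satisfy $R\le K$ and $\inj(M)\ge1/K$, and put
$\Gamma:=(\e/\Theta)^{C}$. Then, for every integer $j$ with
$\Gamma\log(nK)\le j<n$,
\begin{enumerate}
\item[$(1)$] $\displaystyle \lambda_{n-j}\le\frac12+\frac{\Gamma}{j}$;
\item[$(2)$] $M$ carries $n$ continuous vector fields whose span has
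codimension at most $j$ at every point.
\end{enumerate}
\end{thm}

The universal covering of a shrinker is a shrinker of density at least
$\Theta$, so the theorem applies to it. Passing to the covering is
necessary, since $\R P^n$ has $\Theta\ge1/\e$ and $\lambda_1>1$. The
cylinders show that the order $1/j$ is optimal, and the complex projective
spaces show that $\Gamma$ must grow like a power of $1/\Theta$
(Remark~\ref{sharp}). The number $K$ enters only through its logarithm, so
the conclusion has content even when $K$ is exponentially large in $n$.

The same proof works under a lower Ricci curvature bound. In the next
statement $\lambda_i$ denotes the $i$th positive eigenvalue of $-\Delta$.

\begin{thm}\label{ricci}
There is an absolute constant $C$ with the following property. Let $M^n$,
$n\ge2$, be closed and simply connected, with
\[
\Ric\ge n-1,\qquad \vol(M)\ge v\,\vol(S^n),\qquad \inj(M)\ge 1/K,
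\]
where $v>0$ and $K\ge2$. Put $\Gamma:=(4/v)^C$. If
$\Gamma\log(nK)\le j<n$, then $\lambda_{n-j}\le(n-1)(1+\Gamma/j)$, and
conclusion $(2)$ of Theorem~$\ref{main}$ holds. In particular, if
$\Gamma\log(nK)\le n/2$, then
\[
n\le\lambda_1\le\lambda_{\lfloor n/2\rfloor}\le n+2\Gamma .
\]
\end{thm}

Conclusion $(2)$ forces characteristic classes to vanish. Here is an
example, in which the metric is not assumed to be K\"ahler.

\begin{cor}\label{cp}
There are absolute constants $C,c>0$ such that every Riemannian metric on
$\mathbb{C}P^m$ with $\Ric\ge2m-1$ and $\inj\ge1/K$, $K\ge2$, satisfies
\[
\frac{\vol(\mathbb{C}P^m)}{\vol(S^{2m})}\le
C\Bigl(\frac{\log(mK)}{\sqrt m}\Bigr)^{c}.
\]
\end{cor}

The main step in the proofs is an analogue of the bound
$|\pi_1(M)|\le1/\Theta$ in which holonomy replaces homotopy. We state it
separately. To read it, recall that an isometry has Hilbert--Schmidt norm
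$\sqrt n$.

\begin{thm}\label{holonomy}
Let $(M,g,f)$ and $K$ be as in Theorem~$\ref{main}$, with $M$ not
necessarily simply connected. Let $X_t$ be the diffusion generated by
$\Delta-\nabla f\cdot\nabla$ and started at a minimum point $x$ of $f$. For
every $T\ge2$ there are at most $(\e/\Theta)^C$ measurable fields
$c_i(y)\in\Hom(T_xM,T_yM)$ such that, with probability at least $9/10$,
parallel transport along $X|_{[0,T]}$ lies within Hilbert--Schmidt distance
\[
C\log(\e/\Theta)\sqrt{T+\log(nK)}
\]
of one of the $c_i(X_T)$. Here $C$ is an absolute constant.
\end{thm}

The gap and $\epsilon$-regularity theorems in \cite{A,Y,HN,Ba,CZh,WZ}
assume that a volume ratio or an entropy is close to its Euclidean value,
by an amount that depends on $n$. The same is true of the spectral pinching
that follows from Colding \cite{Co} and Petersen \cite{Pe}; see also
\cite{Au}. Sharp volume gaps are known for K\"ahler manifolds \cite{LMZ}.
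For mean curvature flow, Colding--Minicozzi \cite{CM} proved that entropy
bounds codimension, and Theorem~\ref{main}(2) is an intrinsic statement in
that spirit. We do not determine $\lim\epsilon_n$.

Several ingredients of our proof are classical. We use Bismut's formula
\cite{Bi} and the relation between the Nash entropy and the Fisher
information of the heat kernel (cf.\ \cite{Ba,CK}). The information
inequality in Proposition~\ref{info} is an averaged, dimension-free relative
of the logarithmic Sobolev inequalities with a potential on loop spaces due
to Gross \cite{Gr} and Gong--Ma \cite{GM}. Lemma~\ref{KT} is due to
Kolchinsky--Tracey \cite{KT}.

Section~2 fixes the setting and relates the entropy to parallel transport.
Section~3 proves the information inequality and Theorem~\ref{holonomy}. In
Section~4 we organize the values of the holonomy into a finite covering
space and prove Theorem~\ref{main}. Section~5 treats positive Ricci
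curvature, and Section~6 discusses sharpness. The appendix proves the
auxiliary facts.

\section{Comparison geometry of the drift Laplacian}

\subsection{Setting}

We treat both theorems at once, under the following standing assumption.

\begin{as}\label{as}
The manifold $M^n$ is connected, $n\ge2$, $K\ge2$ and $\inj(M)\ge1/K$.
Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $(M,g,f)$ is a shrinker with bounded curvature and $R\le K$;
\item[(b)] $M$ is closed, $\Ric\ge\frac12g$ and $f\equiv n/2$.
\end{enumerate}
\end{as}

Put $L:=\Delta-\nabla f\cdot\nabla$ and $\Ric_f:=\Ric+\Hess f$. Shrinkers
have $R\ge0$ \cite{Ch}, so in both cases
\begin{equation}\label{basic}
\Ric_f\ge\tfrac12g,\qquad Lf=\tfrac n2-f,\qquad|\nabla f|^2\le f .
\end{equation}
The function $f$ is proper and $\Theta$, defined by \eqref{density}, is
finite \cite{CaZ}. Set
\[
d\nu:=\Theta^{-1}(4\pi)^{-n/2}\e^{-f}d\mu_g,\qquad Y:=1-\log\Theta,\qquad
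A:=K+100n^2,\qquad M_A:=\{f\le A\}.
\]
In case (a), $|\nabla f|^2=f-R>0$ on $\{f\ge A\}$. In case (b), $M_A=M$.
Hence $M_A$ is a compact deformation retract of $M$. Since
$\int f\,d\nu=n/2$, we have $\min f\le n/2$.

The letters $C$ and $c$ denote positive absolute constants. For a linear
map or a tensor, $|\cdot|$ is the Hilbert--Schmidt norm. A
\emph{contraction} has operator norm at most $1$, and $O(n)$ carries the
Hilbert--Schmidt distance. We write $\TV$ for the total variation distance
$\sup_E|\alpha(E)-\alpha'(E)|$ and $I(\cdot\,;\cdot)$ for mutual
information. We shall use three elementary facts.
\begin{itemize}
\item For contractions, $n-|UV|^2\le(n-|U|^2)+(n-|V|^2)$.
\item A contraction $U$ lies within distance $(n-|U|^2)^{1/2}$ of an isometry.
\item Gaussian measures with covariance $\sigma^2\,\mathrm{id}$ and means
$U,V$ are at total variation distance at most $|U-V|/\sigma$.
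\end{itemize}

\subsection{The Nash entropy}

Let $P_t=\e^{tL}$, and let $p_t(x,y)$ be its kernel with respect to $\nu$.
Put
\[
H_t(x):=\int p_t\log p_t\,d\nu(y),\qquad
J_t(x):=\int\frac{|\nabla_xp_t|^2}{p_t}\,d\nu(y),
\]
\[
\N_t(x):=\log\Theta-H_t(x)-\tfrac n2\log(1-\e^{-t})
+\e^{-t}\bigl(f(x)-\tfrac n2\bigr).
\]
In case (a), $\N_t$ is the pointed Nash entropy of the associated Ricci
flow. The following consequence of Perelman's monotonicity is known (cf.\
\cite{P,LW}). We recall its proof in Appendix~A.1.

\begin{thm}\label{nash}
We have $\log\Theta\le\N_t(x)\le0$ for all $x\in M$ and $t>0$.
\end{thm}

In particular $Y\ge1$, and Pinsker's inequality gives
\begin{equation}\label{mixing}
\TV\bigl(p_t(x,\cdot)\nu,\nu\bigr)^2\le H_t(x)\le(n+A)\e^{-t}
\qquad(x\in M_A,\ t\ge1).
\end{equation}

Let $X_t$ be the diffusion generated by $L$ and started at $x$, with
filtration $\F_t$. Suppose that a random variable $\omega$ has a positive
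conditional density $q_t$ given $\F_t$, which depends smoothly on the
present position $X_t$. Then $q_t$ is a martingale, and It\^o's formula for
$q\log q$ gives
\begin{equation}\label{ito}
I(\F_s;\omega)=\int_0^s\E\int\frac{|\nabla q_t|^2}{q_t}\,d\omega\,dt ,
\end{equation}
where $\nabla$ acts on the present position. For $\omega=X_T$ and $s<T$
this reads
\begin{equation}\label{IXT}
I(\F_s;X_T)=P_sH_{T-s}-H_T=\int_0^sP_tJ_{T-t}\,dt .
\end{equation}
Define the \emph{Fisher deficit}
\[
\delta_t(x):=\frac{n}{2(\e^t-1)}-J_t(x).
\]
Since $P_s(f-\frac n2)=\e^{-s}(f-\frac n2)$, equation \eqref{IXT} and
Theorem~\ref{nash} yield
\begin{equation}\label{budget}
\int_0^sP_t\delta_{T-t}\,dt=P_s\N_{T-s}-\N_T\le Y\qquad(0<s<T).
\end{equation}

\subsection{Parallel transport}

Define $Q_{s,t}\colon T_{X_s}M\to T_{X_t}M$ by the covariant equation
\[
\frac{D}{dt}Q_{s,t}=-\bigl(\Ric_f-\tfrac12\bigr)Q_{s,t},\qquad
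Q_{s,s}=\mathrm{id},
\]
and write $Q_t:=Q_{0,t}$. These maps are contractions, and $|Q_t|$ is
non-increasing. In case (a) they are the usual stochastic parallel
transport.

Let $\mathcal H$ be the weighted Hodge Laplacian on $1$-forms, and put
$S_t:=\e^{-t(\mathcal H-1/2)}$. We recall from \cite{Hs,W} that
\begin{equation}\label{FK}
(S_t\alpha)(\xi)=\E\,\alpha(Q_t\xi),\qquad dP_tu=\e^{-t/2}S_t\,du
\qquad(\xi\in T_xM).
\end{equation}
The kernel of $S_t$ is smooth and symmetric. It has the form
$p_t(x,y)\Pi_t(x,y)^*$, where
\[
\Pi_t(x,y)=\E[\,Q_t\mid X_t=y\,]\in\Hom(T_xM,T_yM),\qquad
\Pi_t(x,y)^*=\Pi_t(y,x).
\]
Each $\Pi_t(x,y)$ is a contraction. Its failure to be an isometry is
measured by
\[
\beta_t(x):=\E\bigl[\,n-|\Pi_t(x,X_t)|^2\bigr]\ge0 .
\]

\begin{lem}\label{fisher}
For all $x$ and $t>0$,
\[
\delta_t(x)\ge\frac1{2(\e^t-1)^2}\int_0^t\e^s\beta_s(x)\,ds .
\]
\end{lem}

\begin{proof}
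Let $\xi\in T_xM$ be a unit vector and $u\in C_c^\infty(M)$. Put
$a(s):=\E|\Pi_s(x,X_s)\xi|^2\le1$. By \eqref{FK} and the Cauchy--Schwarz
inequality,
\[
\e^s\bigl(dP_tu(\xi)\bigr)^2\le a(s)\,P_s|\nabla P_{t-s}u|^2(x)
\qquad(0<s<t).
\]
We have $\mathrm{Var}(u(X_t))=2\int_0^tP_s|\nabla P_{t-s}u|^2\,ds$.
Integrating and using Jensen's inequality, we obtain
\begin{equation}\label{revP}
\bigl(dP_tu(\xi)\bigr)^2\le
\frac{\mathrm{Var}(u(X_t))}{\int_0^t2\e^s/a(s)\,ds}
\le\frac{\int_0^t\e^sa(s)\,ds}{2(\e^t-1)^2}\,\mathrm{Var}(u(X_t)).
\end{equation}
Since $dP_tu(\xi)=\E[u(X_t)\nabla_\xi\log p_t]$, duality bounds
$\E(\nabla_\xi\log p_t)^2$ by the last fraction. Now sum over an
orthonormal basis.
\end{proof}

The injectivity radius enters the paper only through the next lemma, which
is proved in Appendix~A.2.

\begin{lem}\label{short}
We have $\beta_t(x)\le Cn^2K\sqrt t$ for all $x\in M_A$ and $t>0$.
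\end{lem}

\section{Preliminary results}

Throughout this section the diffusion starts at a point $x\in M_A$.

\subsection{Preliminary estimates}

For $0\le a<b$ put
\[
\beta(a,b):=\E\bigl[\,n-|\Pi_{b-a}(X_a,X_b)|^2\bigr]=P_a\beta_{b-a}(x).
\]
We write $\nabla^1$ and $\nabla^2$ for the covariant derivatives of $\Pi$
in its first and second variables.

\begin{lem}\label{gradient}
For $0\le a<s<b$,
\begin{align*}
\beta(a,b)-\beta(s,b)&\ge2\int_a^s\E|\nabla^1\Pi_{b-t}(X_t,X_b)|^2\,dt,\\
\beta(a,b)-\beta(a,s)&\ge2\int_s^b\E|\nabla^2\Pi_{t-a}(X_a,X_t)|^2\,dt.
\end{align*}
In particular, $\beta(a,b)$ increases with the interval $[a,b]$.
\end{lem}

\begin{proof}
In the first variable, $p\Pi$ solves
$\partial_t(p\Pi)=L(p\Pi)-p\Pi(\Ric_f-\frac12)$, where $L$ acts as the
rough drift Laplacian. Hence
\[
(\partial_t-L-2\nabla\log p\cdot\nabla)|\Pi|^2\le-2|\nabla^1\Pi|^2 .
\]
Conditioned on $X_b=y$, the diffusion has generator
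$L+2\nabla\log p_{b-t}(\cdot,y)\cdot\nabla$. Therefore
\[
|\Pi_{b-t}(X_t,y)|^2-2\int_a^t|\nabla^1\Pi_{b-r}(X_r,y)|^2\,dr
\]
is a local submartingale. Since $|\Pi|^2$ is bounded, we may take
expectations, and the first inequality follows. The time reversal of the
bridge from $X_a$ to $X_b$ is the bridge from $X_b$ to $X_a$. Together with
the symmetry of $\Pi$, this gives the second inequality.
\end{proof}

\begin{lem}\label{step}
If $a>0$ and $0<b-a\le3\min\{a,1\}$, then $\beta(a,b)\le CY$.
\end{lem}

\begin{proof}
Put $\ell:=\min\{a,1\}$ and $T':=a+5\ell$. Let $t\in[a-\ell,a]$. Then
$[a,b]\subset[t,t+4\ell]$, so $\beta(a,b)\le P_t\beta_{4\ell}(x)$. Also
$T'-t\in[5\ell,6\ell]$. Since $\beta_s$ increases with $s$,
Lemma~\ref{fisher} gives $\delta_{T'-t}\ge c\beta_{4\ell}/\ell$. By
\eqref{budget} and $\delta\ge0$,
\[
Y\ge\int_{a-\ell}^aP_t\delta_{T'-t}(x)\,dt\ge c\,\beta(a,b).\qedhere
\]
\end{proof}

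\subsection{Approximation of parallel transport}

Given times $0=t_0<t_1<\dots<t_m<t_{m+1}=T$, put
\[
U:=\Pi_{T-t_m}(X_{t_m},X_T)\cdots\Pi_{t_2-t_1}(X_{t_1},X_{t_2})\,
\Pi_{t_1}(x,X_{t_1}).
\]
By the Markov property, $U=\E[\,Q_T\mid X_{t_1},\dots,X_{t_m},X_T]$. For
$1\le i\le m$, let $\nabla_iU$ be the derivative of $U$ in the variable
$X_{t_i}$. For $0\le t<T$ put
\[
\mathcal D_t:=\sum_{i\le m,\ t_i>t}\e^{-(t_i-t)/2}|\nabla_iU| .
\]

\begin{lem}\label{cyl}
There is an absolute constant $C_0\ge1$ such that the following holds with
\begin{equation}\label{k}
k:=C_0Y\bigl(T+\log(nK)\bigr).
\end{equation}
For every $x\in M_A$ and $T\ge2$, the times $t_i$ can be chosen so that
\[
\E\bigl[n-|Q_T|^2\bigr]\le k,\qquad \E|Q_T-U|^2\le k,\qquad
\int_0^T\E\,\mathcal D_t^2\,dt\le k .
\]
\end{lem}

\begin{proof}
Let $s_1$ be the largest power of $2$ not exceeding $(n^2K)^{-2}$. Put
$\ell_i:=\min\{s_i,1\}$ and $s_{i+1}:=s_i+\ell_i$. Define $m$ by
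$s_m=\lfloor T\rfloor-1$, so that $m\le T+C\log(nK)$. Choose $t_i$
uniformly in $[s_i,s_i+\ell_i/2]$, independently for $1\le i\le m$.

The intervals $[t_{i-1},t_i]$, $1\le i\le m+1$, lie respectively in
\[
[0,s_2],\quad[s_1,s_3],\quad\dots,\quad[s_{m-1},s_{m+1}],\quad[s_m,T].
\]
On each of these, $\beta(\cdot,\cdot)\le CY$. This follows from
Lemma~\ref{short} for the first interval and from Lemma~\ref{step} for the
others. Hence $\E[n-|U|^2]\le CY(m+1)$. Since $U$ is a conditional
expectation of the contraction $Q_T$, both $\E[n-|Q_T|^2]$ and
$\E|Q_T-U|^2$ are at most $\E[n-|U|^2]$. This proves the first two
estimates for every choice of the $t_i$.

The factors of $U$ are contractions, so
\[
|\nabla_iU|\le|\nabla^2\Pi_{t_i-t_{i-1}}(X_{t_{i-1}},X_{t_i})|
+|\nabla^1\Pi_{t_{i+1}-t_i}(X_{t_i},X_{t_{i+1}})| .
\]
By Lemma~\ref{gradient}, the average of $\E|\nabla_iU|^2$ over $t_i$ is at
most $CY/\ell_i$. We can therefore fix the times so that
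$\sum_i\ell_i\,\E|\nabla_iU|^2\le CYm$.

Finally, for $i\le l$,
\[
\int_0^{t_i}\e^{t-(t_i+t_l)/2}dt\le2\ell_i\,\e^{-(t_l-t_i)/2}
\le C\,2^{-(l-i)/2}\sqrt{\ell_i\ell_l},
\]
because each step either doubles $\ell_i$ or increases $s_i$ by $1$.
Expanding the square gives
$\int_0^T\mathcal D_t^2\,dt\le C\sum_i\ell_i|\nabla_iU|^2$.
\end{proof}

\subsection{An information inequality}

Fix times as in Lemma~\ref{cyl} and a number $\sigma>0$. Given the path,
let $G$ be a standard Gaussian vector in $\Hom(T_xM,T_{X_T}M)$, and put
\[
W:=U+\sigma G .
\]
The noise $\sigma G$ has norm about $\sigma n$. Nevertheless, its effect on
the information about $U$ does not depend on the dimension.

\begin{prop}\label{info}
We have
\begin{enumerate}
\item[$(1)$] $I\bigl(\F_s;(X_T,W)\bigr)\le n\e^{s-T}+k/\sigma^2$ for
$0<s\le T-1$;
\item[$(2)$] $I(U;W\mid X_T)\le Y+k/\sigma^2$.
\end{enumerate}
\end{prop}

\begin{proof}
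Put $\omega:=(X_T,W)$, and let $q_t$ be its conditional density given
$\F_t$. Between consecutive times $t_i$, this is a positive solution of the
backward heat equation in $(t,X_t)$, so \eqref{ito} applies.

Let $\Phi$ be a smooth, compactly supported function on $\Hom(T_xM,TM)$,
and put $F:=\E_G\,\Phi(X_T,U+\sigma G)$. Gaussian integration by parts
gives, for $i\le m$,
\begin{equation}\label{gauss}
\nabla_iF(\zeta)=\sigma^{-1}\,\E_G\bigl[\Phi(\omega)\,
\langle\nabla_iU(\zeta),G\rangle\bigr].
\end{equation}
Let $\xi\in T_{X_t}M$ be a unit vector. We apply Bismut's formula
(Lemma~\ref{bismut}) on $[t,T]$, with the past held fixed. Together with
\eqref{gauss}, it gives
\[
\nabla_\xi\E[\Phi(\omega)\mid\F_t]
=\E\bigl[\Phi(\omega)\bigl(Z_\xi+\sigma^{-1}\langle V_\xi,G\rangle\bigr)
\bigm|\F_t\bigr].
\]
Here $Z_\xi$ is a function of the path with
$\E[Z_\xi^2\mid\F_t]\le1/(2(\e^{T-t}-1))$, and
\[
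V_\xi=\sum_{i\le m,\ t_i>t}\psi_i\,\e^{-(t_i-t)/2}\,\nabla_iU(Q_{t,t_i}\xi)
\]
with constants $\psi_i\in[0,1]$. Since $\Phi$ is arbitrary,
\[
\nabla_\xi\log q_t(\omega)
=\E\bigl[Z_\xi+\sigma^{-1}\langle V_\xi,G\rangle\bigm|\F_t,\omega\bigr].
\]
Given the path, $G$ is a standard Gaussian vector, so the two terms are
orthogonal in $L^2$. Summed over an orthonormal basis,
$\sum_\xi|V_\xi|^2\le\mathcal D_t^2$. Therefore
\[
\E\int\frac{|\nabla q_t|^2}{q_t}\,d\omega
\le\frac n{2(\e^{T-t}-1)}+\frac{\E\,\mathcal D_t^2}{\sigma^2}.
\]
By \eqref{ito} and Lemma~\ref{cyl}, for all $s<T$,
\begin{equation}\label{Iomega}
I(\F_s;\omega)\le\int_0^s\frac{n\,dt}{2(\e^{T-t}-1)}+\frac k{\sigma^2}.
\end{equation}
This proves (1).

Now subtract \eqref{IXT} from \eqref{Iomega}. The chain rule and
\eqref{budget} give
\[
I(\F_s;W\mid X_T)\le\int_0^sP_t\delta_{T-t}(x)\,dt+\frac k{\sigma^2}
\le Y+\frac k{\sigma^2}.
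\]
For $s=t_m$, the variable $U$ is determined by $\F_s$ and $X_T$. This
proves (2).
\end{proof}

\subsection{Finiteness of holonomy}

The next proposition contains Theorem~\ref{holonomy}.

\begin{prop}\label{finite}
Put $N_0:=\lceil5\e^{41Y}\rceil$ and $\rho_1:=30\sqrt{Yk}$. For $x\in M_A$
and $T\ge2$, there are measurable fields
$c_1(y),\dots,c_{N_0}(y)\in\Hom(T_xM,T_yM)$ such that the sets
$\A_y:=\{c_i(y)\}_i$ satisfy
\[
\PP\bigl(\dist(Q_T,\A_{X_T})\le\rho_1\bigr)\ge0.9 .
\]
\end{prop}

\begin{proof}
Let $\mu_y$ be the law of $U$ given $X_T=y$, and put
\[
\kappa:=\int\exp\bigl(-|U-U'|^2/8k\bigr)\,d\mu_{X_T}(U')\le1 .
\]
Take $\sigma^2=k$ in Proposition~\ref{info}(2). By Lemma~\ref{KT},
$\E[-\log\kappa]\le2Y$. Hence $\kappa\ge\e^{-40Y}$ with probability at
least $0.95$. On this event, with $\rho_0^2:=328Yk$,
\[
\mu_{X_T}\bigl(B(U,\rho_0)\bigr)\ge\e^{-40Y}-\e^{-41Y}\ge\e^{-41Y}.
\]

Draw $c_1(y),\dots,c_{N_0}(y)$ independently from $\mu_y$, as measurable
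functions of $y$ and of an auxiliary random variable. All of them miss a
given ball of mass at least $\e^{-41Y}$ with probability at most
$\e^{-5}<0.01$. By Fubini's theorem we can fix the auxiliary variable so
that $\dist(U,\A_{X_T})\le\rho_0$ with probability at least $0.94$.
Finally, $|Q_T-U|\le10\sqrt k$ with probability at least $0.99$, by
Lemma~\ref{cyl}.
\end{proof}

\section{Proof of the main theorem}

In this section $M$ is simply connected and satisfies Assumption~\ref{as}.
We prove both conclusions of Theorem~\ref{main} in this generality.

\subsection{A distance between frames}

Put
\[
N:=4N_0,\qquad\epsilon:=\frac1{2N+2},\qquad\eta:=10^{-4}\epsilon .
\]
Let $T$ satisfy
\begin{equation}\label{T}
C_1\bigl(Y+\log(nK)\bigr)\le T\le n .
\end{equation}
The absolute constant $C_1\ge30$ is chosen so large that \eqref{T} implies
\begin{equation}\label{Tlarge}
n\e^{-T/3}\le\eta^2,\qquad(n+A)\e^{-T/6}\le10^{-4}.
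\end{equation}
Define $k$ by \eqref{k}, and put $\sigma:=\sqrt k/\eta$.

For $z=(x,t)\in M\times[0,T)$ and $u\in\Hom(\R^n,T_xM)$, let
\[
\Lambda(z,u):=\text{the law of }\ (X_{T-t},\,Q_{T-t}u+\sigma G)\
\text{ on }\Hom(\R^n,TM).
\]
Here the diffusion starts at $x$, and $G$ is a standard Gaussian vector in
the fiber. These measures have three properties.
\begin{enumerate}
\item[(i)] $\TV(\Lambda(z,u),\Lambda(z,u'))\le|u-u'|/\sigma$.
\item[(ii)] For $a\in O(n)$, $\Lambda(z,ua)$ is the image of $\Lambda(z,u)$
under right multiplication by $a$. This map preserves $\TV$.
\item[(iii)] $\Lambda((X_s,t+s),Q_su)$ is the conditional law of
$(X_{T-t},Q_{T-t}u+\sigma G)$ given $\F_s$. In particular it is a
measure-valued martingale.
\end{enumerate}

We shall work over the compact, simply connected set
\[
\mathcal Z:=M_A\times[0,T/3].
\]
Fix a minimum point $x_0$ of $f$, identify $T_{x_0}M$ with $\R^n$, and put
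\[
o:=(x_0,0),\qquad d(z,u):=\TV\bigl(\Lambda(z,u),\Lambda(o,\mathrm{id})\bigr).
\]

\begin{lem}\label{cont}
The function $d(z,u)$ is continuous for $z\in\mathcal Z$.
\end{lem}

\begin{proof}
Fix a time $t'$ and let $z=(x,t)\in\mathcal Z$ with $h:=t'-t>0$. By (iii),
$\Lambda(z,u)=\E\,\Lambda((X_h,t'),Q_hu)$. We have
$\E|Q_h-\Pi_h(x,X_h)|^2\le\beta_h(x)$. By (i), $\Lambda(z,u)$ is therefore
within $|u|\beta_h(x)^{1/2}/\sigma$ of
\[
\int\Lambda\bigl((y,t'),\Pi_h(x,y)u\bigr)\,p_h(x,y)\,d\nu(y).
\]
This measure depends continuously on $(x,t,u)$ in total variation, by (i)
and Scheff\'e's lemma. By Lemma~\ref{short}, the error is uniformly small
when $h$ is small.
\end{proof}

\begin{lem}\label{forget}
Let $z=(x,t)\in\mathcal Z$, let $u$ be an isometry, and let $t+s\le2T/3$.
Then
\[
\E\,\TV\bigl(\Lambda((X_s,t+s),Q_su),\Lambda(z,u)\bigr)\le4\eta .
\]
\end{lem}

\begin{proof}
Apply Section~3 with final time $T-t$. By Pinsker's inequality and
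Proposition~\ref{info}(1), the expected distance between the conditional and
unconditional laws of $(X_{T-t},W)$ is at most
$(n\e^{-T/3}+k/\sigma^2)^{1/2}\le2\eta$. Replacing $U$ by $Q_{T-t}$ changes
each of the two laws, on average, by at most
$\E|Q_{T-t}-U|/\sigma\le\eta$.
\end{proof}

\begin{lem}\label{exist}
For every $z\in\mathcal Z$ there is an isometry $u_z$ with
$d(z,u_z)<\epsilon/10$.
\end{lem}

\begin{proof}
Let $z=(x,t)$ and choose any isometry $u\colon\R^n\to T_xM$. Run one
diffusion from $x$ for time $2T/3-t$, and another from $x_0$ for time
$2T/3$. Denote their transports by $Q$ and $Q'$. By \eqref{mixing} and
\eqref{Tlarge}, we can couple them so that they end at the same point with
probability at least $0.9$.

By Lemmas~\ref{cyl} and \ref{forget} and Markov's inequality, there is an
outcome with a common endpoint $y$ such that $n-|Q|^2\le10k$,
$n-|Q'|^2\le10k$ and, with $z':=(y,2T/3)$,
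\[
\TV\bigl(\Lambda(z',Qu),\Lambda(z,u)\bigr)\le40\eta,\qquad d(z',Q')\le40\eta .
\]
Choose isometries $w,w'$ within $\sqrt{10k}$ of $Qu$ and $Q'$,
respectively, and put $u_z:=uw^{-1}w'$. By (i) and (ii),
\[
d(z,u_z)\le80\eta+2\sqrt{10}\,\eta<\epsilon/10 .\qedhere
\]
\end{proof}

Next we show that only a bounded number of essentially different frames at
$o$ are close to $\mathrm{id}$ with respect to $d$. A set is
\emph{$\rho$-separated} if its distinct points are at distance greater than
$\rho$.

\begin{lem}\label{packing}
There is a number $\rho$ with $10\sqrt k\le\rho\le C\sigma\sqrt Y$ such that
every $\rho$-separated subset of $\{a\in O(n):d(o,a)\le1/2\}$ has at most
$N$ elements.
\end{lem}

\begin{proof}
Take $\A_y$ and $\rho_1$ from Proposition~\ref{finite} for the point $x_0$.
Put
\[
\rho_2:=\max\bigl\{4\rho_1,\ \sigma\sqrt{32\log(100N_0)}\bigr\},\qquad
\rho:=2(\rho_1+\rho_2)+20\sqrt k .
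\]
We use the following observation. Suppose that $|V-c|\le\rho_1$ and
$|c'-c|>\rho_2$. Projecting onto the line through $c$ and $c'$, we find
\begin{equation}\label{test}
\PP\bigl(|V+\sigma G-c'|\le|V+\sigma G-c|\bigr)
\le\exp\Bigl(-\frac{\rho_2^2}{32\sigma^2}\Bigr)\le\frac1{100N_0}.
\end{equation}

Let $d(o,a)\le1/2$. Define
\begin{align*}
\mathcal B_y&:=\{ca:\ c\in\A_y,\ \dist(ca,\A_y)>\rho_2\},\\
E&:=\{(y,V):\ \dist(V,\mathcal B_y)<\dist(V,\A_y)\}.
\end{align*}
By \eqref{test} and Proposition~\ref{finite},
$\Lambda(o,\mathrm{id})(E)\le0.11$. Hence $\Lambda(o,a)(E)\le0.61$.

Let $p$ be the probability that $Q_T$ lies within $\rho_1$ of some
$c\in\A_{X_T}$ with $ca\in\mathcal B_{X_T}$. By \eqref{test} again,
$\Lambda(o,a)(E)\ge0.99p$, so $p<0.62$. Thus
$\dist(Q_Ta,\A_{X_T})\le\rho_1+\rho_2$ with probability at least $0.28$.
By Lemma~\ref{cyl}, the event
\[
E_a:=\bigl\{\dist(Q_Ta,\A_{X_T})\le\rho_1+\rho_2,\quad n-|Q_T|^2\le100k\bigr\}
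\]
has probability at least $1/4$.

If $|a-b|>\rho$ and $n-|Q_T|^2\le100k$, then
\[
|Q_Ta-Q_Tb|^2\ge|a-b|^2-4(n-|Q_T|^2)>4(\rho_1+\rho_2)^2 .
\]
So, as $a$ ranges over a $\rho$-separated set, at most $N_0$ of the events
$E_a$ occur at once. Taking expectations, the set has at most $4N_0=N$
elements.
\end{proof}

\subsection{A finite covering}

Put $B(r):=\{a\in O(n):d(o,a)\le r\}$. Choose increasing maximal
$\rho$-separated subsets of
\[
B(0)\subset B(\epsilon)\subset\dots\subset B((N+1)\epsilon)=B(1/2).
\]
Their cardinalities lie between $1$ and $N$, so two consecutive ones
coincide. We obtain $r\ge0$ and a set $\Sigma\subset B(r)$ with at most $N$
elements such that $B(r+\epsilon)$ lies in the closed $\rho$-neighborhood of
$\Sigma$.

The \emph{$l$-components} of a subset of a metric space are its equivalence
classes under chains with steps at most $l$. The number of $l$-components of
$\Sigma$ is non-increasing in $l$ and lies between $1$ and $N$. Hence there
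is $l\in[2\rho,5N\rho]$ for which the $l$-components and the
$(l+5\rho)$-components of $\Sigma$ coincide. Put
\begin{equation}\label{D}
D:=9N^2\rho,\qquad\text{so that}\qquad100D^2\le\e^{C_2Y}T
\end{equation}
for an absolute constant $C_2$. The inequality holds because
$k\le2C_0YT$, while $N$ and $\eta^{-1}$ are at most $\e^{CY}$.

Let $\Omega$ be the set of pairs $(z,u)$ with $z\in\mathcal Z$ such that
$d(z,u)<r+\epsilon/2$ and $u$ is within $10\sqrt k$ of an isometry. We
write $\Omega_z$ for its fiber over $z$.

\begin{prop}\label{cover}
There is an open and closed subset $\Omega^0$ of $\Omega$, containing
$(o,\mathrm{id})$, whose fibers have diameter at most $D$. Near every point
of $\mathcal Z$ it has a continuous section consisting of isometries.
\end{prop}

\begin{proof}
Let $u_z$ be any isometry with $d(z,u_z)<\epsilon/10$. By (ii),
\[
|d(z,u_za)-d(o,a)|<\epsilon/10\qquad\text{for all }a\in O(n).
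\]
Hence $u_z\Sigma\subset\Omega_z$. Conversely, let $u\in\Omega_z$ be within
$10\sqrt k$ of the isometry $u_za$. By (i),
\[
d(o,a)<r+\epsilon/2+10\eta+\epsilon/10<r+\epsilon .
\]
Thus $u$ lies within $\rho+10\sqrt k\le2\rho$ of $u_z\Sigma$.

Label $u$ by the $l$-component of $\Sigma$ that lies within $2\rho$ of
$u_z^{-1}u$. This is well defined by the choice of $l$. Points with
different labels are at distance greater than $l+\rho$. Points with the same
label are joined in $\Omega_z$ by a chain with steps at most $l$, and their
distance is at most $Nl+4\rho\le D$. Therefore the labels are in bijection
with the $l$-components of $\Omega_z$. These components do not depend on the
choice of $u_z$.

By Lemmas~\ref{cont} and \ref{exist}, $u_z$ can be chosen continuously on a
neighborhood of each point of $\mathcal Z$. Over such a neighborhood the
label is a locally constant function on $\Omega$. Two such labellings differ
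by a permutation that depends only on $z$. This permutation is locally
constant, as one sees by evaluating on the continuous sections $u_za$,
$a\in\Sigma$.

It follows that the pairs consisting of a point $z$ and an $l$-component of
$\Omega_z$ form a finite covering space of $\mathcal Z$, onto which $\Omega$
maps continuously. Since $\mathcal Z$ is simply connected, this covering is
trivial. Let $\Omega^0$ be the preimage of the sheet determined by
$(o,\mathrm{id})$. For a suitable $a\in\Sigma$, the isometries $u_za$ form a
local section of $\Omega^0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $\Gamma=\e^{CY}=(\e/\Theta)^C$ and $\Gamma\log(nK)\le j<n$. Put
$T:=\e^{-C_2Y}j$. If $C$ is large enough, then \eqref{T} holds and
$5/T\le\Gamma/j$. By \eqref{D}, $100D^2\le j$.

We first prove (2). Patch the local sections of $\Omega^0$ over
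$M_A\times\{0\}$ with a partition of unity. The result is a continuous
bundle map $M_A\times\R^n\to TM|_{M_A}$ that is everywhere within distance
$D$ of an isometry. Its kernel therefore has dimension at most $D^2\le j$ at
every point. Since $M_A$ is a deformation retract of $M$, this proves (2).

To prove (1), start the diffusion at $x_0$ and put $s:=T/3$. Each of the
following three events has probability at least $0.99$.
\begin{itemize}
\item \emph{The path stays in $M_A$ up to time $s$.} Indeed $f\ge0$ and
$Lf\le n/2$, so the exit probability is at most $(n/2+ns/2)/A\le0.01$.
\item \emph{$n-|Q_t|^2\le100k$ for all $t\le s$.} This follows from
Lemma~\ref{cyl} and the monotonicity of $|Q_t|$.
\item \emph{$d((X_t,t),Q_t)\le\epsilon/4$ for all rational $t\le s$.} By
(iii) this process is a submartingale. By Lemma~\ref{forget} its expectation
at time $s$ is at most $4\eta$. Now apply Doob's inequality.
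\end{itemize}
Let $E$ be the intersection of these events. On $E$, by Lemma~\ref{cont},
$t\mapsto((X_t,t),Q_t)$ is a continuous path in $\Omega$ for $0\le t\le s$.
It starts in $\Omega^0$, so it ends in $\Omega^0$.

For $y\in M_A$ choose an isometry $c(y)\in\Omega^0_{(y,s)}$, measurably in
$y$, and put $c(y):=0$ elsewhere. We have shown that
\[
\PP(E)\ge0.9,\qquad|Q_s-c(X_s)|\le D\quad\text{on }E .
\]
The quadratic form $\xi\mapsto\E[\,|(Q_s-c(X_s))\xi|^2;E\,]$ on $\R^n$ has
trace at most $D^2$. It is therefore at most $|\xi|^2/100$ on a subspace $V$
of dimension at least $n-100D^2\ge n-j$.

Let $\alpha_\xi$ be the $1$-form dual to $c(\cdot)\xi$. For a unit vector
$\xi\in V$ we have $|\alpha_\xi|\le1$, and by \eqref{FK}
\[
(S_s\alpha_\xi)_{x_0}(\xi)=\E\langle Q_s\xi,c(X_s)\xi\rangle
\ge0.9-0.1-0.1=0.7 .
\]
On the other hand, $|S_{s/2}\alpha_\xi|\le1$ everywhere. By \eqref{FK},
\eqref{mixing} and \eqref{Tlarge},
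\[
|S_s\alpha_\xi|(x_0)\le P_{s/2}|S_{s/2}\alpha_\xi|(x_0)
\le\|S_{s/2}\alpha_\xi\|_{L^2(\nu)}+0.01 .
\]
Hence $\|S_{T/6}\alpha_\xi\|_{L^2}>1/2$, whereas
$\|\alpha_\xi\|_{L^2}\le1$.

Since $\e^{-5/6}<1/2$, the form $\alpha_\xi$ has a non-zero projection onto
the spectral subspace of $\mathcal H$ for the interval
$[0,\frac12+\frac5T]$. This holds for every non-zero $\xi\in V$, so that
subspace has dimension at least $n-j$. We have $\frac12+\frac5T<1$. By
Lemma~\ref{exact}, the subspace is spanned by the differentials of
eigenfunctions of $-L$ with eigenvalues in $(0,\frac12+\frac5T]$. Therefore
\[
\lambda_{n-j}\le\frac12+\frac5T\le\frac12+\frac\Gamma j .\qedhere
\]
\end{proof}

\section{Manifolds of positive Ricci curvature}

\begin{proof}[Proof of Theorem~$\ref{ricci}$]
Multiply the metric by $2(n-1)$. The new metric satisfies
Assumption~\ref{as}(b) with the same $K$, and its eigenvalues are the old
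ones divided by $2(n-1)$. Its density is at least $v$ times that of the
round sphere, and hence at least $2v/\e$. Thus $\e/\Theta\le4/v$.

The first assertion now follows from Section~4 after enlarging $C$. For the
last one, take $j=\lceil n/2\rceil$ and use the Lichnerowicz inequality
$\lambda_1\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cp}$]
By Bishop's inequality we may assume that $m\ge4$. Put $n:=2m$ and
$q:=\lfloor\sqrt m/2\rfloor$, and let $v$ be the volume ratio. Suppose that
$2q-1\ge\Gamma\log(nK)$.

By Theorem~\ref{ricci}, there is a map from the trivial bundle
$\mathbb C^n$ to $F:=T\mathbb CP^m\otimes_\R\mathbb C$ whose kernel has
dimension less than $2q$ everywhere. The Thom--Porteous formula
\cite[Chapter 14]{Fu} then gives
\[
\det\bigl(c_{2q+a-b}(F)\bigr)_{1\le a,b\le2q}=0 .
\]
We have $c(F)=(1-h^2)^{m+1}$, where $h$ generates
$H^2(\mathbb CP^m;\mathbb Z)$. Separating even and odd indices, we see that
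the determinant equals
\[
\pm\Bigl[\det\Bigl(\tbinom{m+1}{q+a-b}\Bigr)_{1\le a,b\le q}\Bigr]^2h^{4q^2}.
\]
By the Jacobi--Trudi identity, the bracket is the dimension of the
irreducible representation of $GL_{m+1}$ whose Young diagram is a $q\times q$
square. It is positive, and $h^{4q^2}\ne0$ because $4q^2\le m$. This is a
contradiction.

Hence $(4/v)^C\log(2mK)>2q-1\ge c\sqrt m$, which proves the corollary.
\end{proof}

\section{Concluding remarks}

\begin{rem}\label{sharp}
(1) For $1\le j<n$, the cylinder $S^{j+1}\times\R^{n-j-1}$ has
$\Theta\ge2/\e$, admits $K=n$, and satisfies
\[
\lambda_{n-j}=\frac12+\frac1{2j}.
\]
So Theorem~\ref{main}(1) has the optimal order for every admissible $j$.

(2) The Fubini--Study shrinker on $\mathbb CP^m$ has $\lambda_1=1$, admits
$K=2m$, and has density
\[
\Theta=\frac{(m+1)^m}{m!\,\e^m}\sim\frac{\e}{\sqrt{2\pi m}} .
\]
Taking $j=n-1$, we see that $\Gamma$ cannot be smaller than a constant times
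$\Theta^{-2}/\log(\e/\Theta)$. We have not tried to optimize the exponent
$C$.
\end{rem}

\begin{rem}
We do not know whether the injectivity radius can be removed from the
hypotheses. In the proof, each dyadic scale below $1$ may change the squared
Hilbert--Schmidt size of a holonomy element by $CY$, and there are about
$\log(nK)$ such scales. Twisting constructions like those of
Bru\`e--Naber--Semola \cite{BNS} alter a group action gradually over many
scales. This suggests that some such hypothesis is needed in
Theorem~\ref{ricci}, but we have no example.
\end{rem}

\begin{rem}
Our theorems concern the self-similar case. We have not treated general
ancient solutions, and Yokota's question about the exact value of
$\lim\epsilon_n$ is not settled here. Theorem~\ref{main} shows that, within
the class considered, simply connected shrinkers of high dimension and
density bounded below all share the low spectrum of the Gaussian soliton, up
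to the error exhibited by the cylinders.
\end{rem}

\appendix
\section{Appendix}

\subsection{Bounds for the Nash entropy}

\begin{proof}[Proof of Theorem~$\ref{nash}$]
Fix $x$, write $p=p_t(x,\cdot)$, and put
\[
\mathcal I:=\int\frac{|\nabla p|^2}p\,d\nu,\qquad
b:=\e^{-t}\bigl(f(x)-\tfrac n2\bigr).
\]
In case (a), $p$ is a rescaled conjugate heat kernel of a Ricci flow with
bounded geometry on compact time intervals. The usual Gaussian estimates
therefore justify the integrations by parts below.

We have $\partial_tH_t=-\mathcal I$, and by \eqref{basic}
\[
\int p\,\Delta\log p\,d\nu=-\mathcal I+\int\nabla f\cdot\nabla p\,d\nu
=b-\mathcal I .
\]
Bochner's formula gives
\[
\mathcal I'=-2\int p\bigl(|\Hess\log p|^2
+\Ric_f(\nabla\log p,\nabla\log p)\bigr)d\nu
\le-\tfrac2n(\mathcal I-b)^2-\mathcal I .
\]
Since $b'=-b$, comparison with the corresponding differential equation gives
$\mathcal I-b\le n/(2(\e^t-1))$. This says that $\partial_t\N_t\le0$.

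The short-time expansion of the heat kernel gives $\N_t\to0$ as $t\to0$. The
Bakry--\'Emery logarithmic Sobolev inequality gives $H_t\to0$, and hence
$\N_t\to\log\Theta$, as $t\to\infty$.
\end{proof}

\subsection{The short-time estimate}

The two-sided bound for the Laplacian of a distance function used here
follows Anderson--Cheeger \cite{AC}.

\begin{proof}[Proof of Lemma~$\ref{short}$]
Let $\xi\in T_xM$ be a unit vector and $r_0:=1/(2K)$. Let $r$ be the
distance from $\exp_x(-r_0\xi)$. It is smooth where $0<r<2r_0$, and
$\nabla r(x)=\xi$. Since $|\nabla\sqrt f|\le1/2$, we have
$|\nabla f|\le b:=\sqrt A+1$ on this region.

Along radial geodesics, $w:=Lr$ satisfies
\[
w'\le-\frac{(w+\partial_rf)^2}{n-1}\le-\frac{(|w|-b)_+^2}{n-1}.
\]
Since $w$ is finite on $(0,2r_0)$, comparison gives
\[
-b-\frac{n-1}{2r_0-r}\le w\le b+\frac{n-1}r .
\]
Hence $|Lr|\le CnK$ where $r_0/2\le r\le3r_0/2$.

Choose a smooth function $\chi$ with $\chi'$ supported in
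$[r_0/2,3r_0/2]$, $0\le\chi'\le1$, $\chi'(r_0)=1$ and $|\chi''|\le CK$.
Then $u:=\chi(r)$ satisfies $|\nabla u|\le1$, $\nabla u(x)=\xi$ and
$|Lu|\le CnK$. By \eqref{revP},
\[
|\nabla P_tu-\nabla u|\le\int_0^t|\nabla P_sLu|\,ds
\le\int_0^t\frac{CnK}{\sqrt{2s}}\,ds\le CnK\sqrt t .
\]
Together with \eqref{FK}, this gives
\[
1-CnK\sqrt t\le dP_tu(\xi)\le\bigl(\E|\Pi_t(x,X_t)\xi|^2\bigr)^{1/2}.
\]
Thus $1-\E|\Pi_t(x,X_t)\xi|^2\le CnK\sqrt t$. Now sum over an orthonormal
basis.
\end{proof}

\subsection{Bismut's formula}

\begin{lem}[{\rm cf.\ \cite{Bi,Hs,W}}]\label{bismut}
Let $0<t_1<\dots<t_m<T$, and let $F=F(X_{t_1},\dots,X_{t_m},X_T)$ be a
bounded smooth cylinder function with $\nabla_iF\in L^2$ for $i\le m$. Put
$\psi(s):=(\e^T-\e^s)/(\e^T-1)$. For each unit vector $\xi\in T_xM$ there is
a random variable $Z_\xi$, not depending on $F$, such that
$\E Z_\xi^2\le1/(2(\e^T-1))$ and
\[
\nabla_\xi\E F=\E\Bigl[FZ_\xi+\sum_{i\le m}\psi(t_i)\,\e^{-t_i/2}\,
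\nabla_iF(Q_{t_i}\xi)\Bigr].
\]
\end{lem}

\begin{proof}
By a cutoff argument we may assume that $F$ has compact support. Put
$t_{m+1}:=T$, and write the martingale part of $X$ as $\sqrt2\,dB_s$, with
$B$ transported to $T_{X_s}M$. Iterating \eqref{FK} gives the gradient and
Clark--Ocone formulas
\[
\nabla\E F=V_0,\qquad F=\E F+\sqrt2\int_0^T\langle V_s,dB_s\rangle,
\]
where
\[
V_s:=\E\Bigl[\sum_{t_i>s}\e^{-(t_i-s)/2}Q_{s,t_i}^*\nabla_iF\Bigm|\F_s\Bigr].
\]
Put
\[
Z_\xi:=-\frac1{\sqrt2}\int_0^T\psi'(s)\,\e^{-s/2}\langle Q_s\xi,dB_s\rangle .
\]
By It\^o's isometry,
\[
\E[FZ_\xi]=\sum_{i\le m+1}\bigl(1-\psi(t_i)\bigr)\e^{-t_i/2}\,
\E\,\nabla_iF(Q_{t_i}\xi).
\]
Since $\psi(T)=0$, this is the stated formula. Finally,
\[
\E Z_\xi^2\le\frac12\int_0^T\psi'(s)^2\e^{-s}\,ds=\frac1{2(\e^T-1)}.\qedhere
\]
\end{proof}

\subsection{Gaussian channels}

\begin{lem}[{\rm \cite{KT}}]\label{KT}
Let $U$ and $U'$ be independent bounded random vectors with the same law,
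and let $G$ be an independent standard Gaussian vector. Then
\[
I(U;U+\sigma G)\ge-\E_U\log\E_{U'}\exp\bigl(-|U-U'|^2/8\sigma^2\bigr).
\]
\end{lem}

\begin{proof}
Let $\gamma_U$ be the Gaussian density with mean $U$ and covariance
$\sigma^2\,\mathrm{id}$. Put $q:=\E\gamma_U$, $h:=\E\sqrt{\gamma_U}$ and
$W:=U+\sigma G$. Then
\[
-I(U;W)=\E\log\frac{h}{\sqrt{\gamma_U}}(W)
+\E\log\frac{q}{h\sqrt{\gamma_U}}(W).
\]
By Jensen's inequality, the second term is at most $\log\int q=0$. Applying
Jensen's inequality for fixed $U$, the first term is at most
$\E_U\log\E_{U'}\int\sqrt{\gamma_U\gamma_{U'}}$. The last integral equals
$\exp(-|U-U'|^2/8\sigma^2)$.
\end{proof}

\subsection{Low eigenforms are exact}

\begin{lem}\label{exact}
The spectral subspace of $\mathcal H$ for $[0,1)$ is spanned by the
differentials of the eigenfunctions of $-L$ with eigenvalues in $(0,1)$.
\end{lem}

\begin{proof}
Let $d^*$ be the adjoint of $d$ with respect to $\nu$. The space of $L^2$
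one-forms is the orthogonal sum of the closure of the range of $d$ and the
kernel of $d^*$. Both summands are invariant under $\mathcal H$. The
spectrum of $L$ is discrete \cite{ChZ,HN}, so the first summand has an
orthogonal basis of differentials of eigenfunctions, with the same
eigenvalues.

For a compactly supported form $\alpha$, the Ricci identity gives
\[
\int\nabla_i\alpha_j\nabla_j\alpha_i\,d\nu
=\int\bigl((d^*\alpha)^2-\Ric_f(\alpha,\alpha)\bigr)d\nu .
\]
The left-hand side is at least $-\int|\nabla\alpha|^2d\nu$. By the
Weitzenb\"ock formula and \eqref{basic},
\[
\langle\mathcal H\alpha,\alpha\rangle
=\int\bigl(|\nabla\alpha|^2+\Ric_f(\alpha,\alpha)\bigr)d\nu
\ge\|\alpha\|^2-\|d^*\alpha\|^2 .
\]
Since $M$ is complete, this inequality extends to the form domain of
$\mathcal H$. Hence $\mathcal H\ge1$ on the kernel of $d^*$.
\end{proof}

\end{document}
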